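# Critical $k$-very ampleness for abelian varieties of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi(N)$ be the largest $k$ such that the line bundle $N$ is $k$-very ample. Alagal and Maciocia computed $\phi(L^n)$ for abelian surfaces of Picard rank one. We prove a lower bound for $\phi(L^n)$ on every complex abelian variety, and it is attained in every dimension. It recovers their theorem and gives $\phi(L^n)=d(3n-4)-2$ for all $(1,1,d)$-polarized threefolds of Picard rank one and all $n\ge2$. On a simple abelian variety of dimension $g$ it gives $\phi(L^n)\ge g(n-2)$, and for $n\geq3$ equality characterizes Jacobians. The proof combines the Fourier–Mukai transform with the Frobenius isogeny.

## 1. Introduction

A line bundle $N$ is *$k$-very ample* if $H^0(N)\to H^0(N|_Z)$ is surjective for every finite subscheme $Z$ of length $|Z|\le k+1$. Let $\phi(N)\ge -1$ be the largest such $k$. Thus $\phi(N)+2$ is the least length of a finite subscheme that fails to impose independent conditions on $N$.

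In this section $A$ is a complex abelian variety of dimension $g\geq1$ and $L$ is an ample line bundle on $A$.

### Known results

*Surfaces.* Terakawa [Te] gave a numerical criterion for $k$-very ampleness on abelian surfaces. When $\operatorname{NS}(A)=\mathbb ZL$ and $L^2=2d$, Alagal and Maciocia [AM] proved
$$\phi(L^n)=2d(n-1)-2\qquad(n\ge2).$$

*Threefolds.* The Reider-type criterion of Bayer, Bertram, Macrì and Toda [BBMT] applies to abelian threefolds by [MP, BMS]. It requires $N\cdot C\ge3(k+1)$ for all curves $C$.

*Any dimension.* Bauer and Szemberg [BS] proved $\phi(L^n)\ge n-2$; see also [PP2]. Ito [It] and Caucci [Ca] refined this using the basepoint-freeness threshold $\beta$ of [JP]: the bundle $L^n$ is $k$-very ample if $n>(k+1)\beta(L)$. These results all pass through $k$-jet ampleness. Counting jets shows that this route cannot go beyond $k=n\,(g!\,\chi(L))^{1/g}$.

### New results

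**Theorem 1.** *Suppose $A$ has Picard rank one and $L$ has type $(d_1,\dots,d_g)$. Then for all $n\ge2$,*
$$\phi(L^n)\ \ge\ d_g\bigl(g(n-2)+2\bigr)-2 .$$
*If $L$ has type $(1,\dots,1,d)$, equality holds in each of the following cases:*

1. *$g\le3$;*
2. *$n=2$;*
3. *$(A,L)$ is the pullback of a polarized Jacobian by an isogeny.*

For $g=2$ this is the theorem of [AM]. For $g=3$ it gives $\phi(L^n)=d(3n-4)-2$. Case 3 occurs for every $g$ and $d$: take a cyclic étale cover of degree $d$ of a very general Jacobian.

**Theorem 2.** *Suppose $A$ is simple. Then for all $n\geq2$,*
$$\phi(L^n)\ \ge\ \chi(L)^{1/g}\bigl(g(n-2)+2\bigr)-2\ \ge\ g(n-2).$$
*For any given $n\ge3$, we have $\phi(L^n)=g(n-2)$ if and only if $(A,L)$ is the polarized Jacobian of a smooth curve.*

In particular, on a simple abelian variety $L^3$ is $g$-very ample. Theorem 2 also shows that case 1 of Theorem 1 does not extend to $g\ge4$.

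Both theorems come from a bound with no hypothesis on $A$. Let $\hat A$ be the dual abelian variety and $\varphi_L:A\to\hat A$ the polarization isogeny. For a divisor class $D$ on $\hat A$, put
$$\langle L,D\rangle=g\,\frac{\varphi_L^*D\cdot L^{g-1}}{L^g},\qquad 
\delta(L)=\min\{\langle L,D\rangle : D\text{ a nonzero effective divisor on }\hat A\}.$$
Then $\delta(L^n)=n\,\delta(L)$. We set $\delta(\mathcal O_A)=0$. We will see that $\delta(L)\le L\cdot C$ for every curve $C\subset A$, and that $\delta(L)$ is the least degree of a curve when $g\le3$.

**Theorem 3.** *Let $L_1,L_2$ be ample, and let $M$ be ample or trivial. Then*
$$\phi(L_1\otimes M\otimes L_2)\ \ge\ \delta(M)+\lceil\delta(L_1)/g\rceil+\lceil\delta(L_2)/g\rceil-2 .$$
*If $M$ is ample and equality holds, then $A$ contains an integral curve $C$ with $M\cdot C=\delta(M)$.*

This in turn follows from a growth theorem for Hilbert functions. For a finite subscheme $Z\subset A$, let $h_Z(L)$ be the rank of $H^0(L\otimes P)\to H^0((L\otimes P)|_Z)$ for general $P\in\operatorname{Pic}^0(A)$.

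**Theorem 4.** *Let $Z\subset A$ be any finite subscheme and let $L,M$ be ample. Then:*

1. $h_Z(L)\ge\min\{|Z|,\ \delta(L)/g\}$;
2. $h_Z(L\otimes M)\ge\min\{|Z|,\ h_Z(L)+\delta(M)\}$;
3. *if $h_Z(L\otimes M)=h_Z(L)+\delta(M)<|Z|$, then $A$ contains an integral curve $C$ with $M\cdot C\le\delta(M)$.*

For simple $A$ this gives $h_Z(L^m)\ge\min\{|Z|,\ g(m-1)+1\}$. Pareschi and Popa [PP1] proved this inequality for principal polarizations and sets in *theta-general position*, and showed that the extremal case characterizes Jacobians. See [GL] for theta-general schemes. Theorem 4 needs no general position hypothesis, which is essential for $k$-very ampleness.

### Method

The number $h_Z(L)$ is the rank of a sheaf on $\hat A$. The degree of this sheaf controls the rate at which $h_Z$ grows. This principle, and the use of isogenies to take fractional steps, come from the cohomological rank functions of Jiang and Pareschi [JP]. We remove error terms by passing to a limit along isogenies, as in [BMS].

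At integer steps the degree is at least $\delta$ in absolute value, by integrality. The main point is to keep this bound at fractional steps. We do so in characteristic $p$, where the Frobenius pullback of a section is a $p$-th power.

## 2. Preliminaries

In Sections 2–4 the ground field $\mathbb K$ is algebraically closed of any characteristic, unless stated otherwise. All sheaves are coherent.

### The Fourier–Mukai transform

Let $\mathcal P$ be the Poincaré bundle on $A\times\hat A$. Its restrictions are denoted $P_\alpha\in\operatorname{Pic}^0(A)$ for $\alpha\in\hat A$, and $P_x\in \operatorname{Pic}^0(\hat A)$ for $x\in A$. For a sheaf $F$ on $A$, put $\widehat F=p_{2*}(p_1^*F\otimes\mathcal P)$.

We call $F$ *IT$_0$* if $H^i(F\otimes P_\alpha)=0$ for all $i>0$ and all $\alpha$. Ample line bundles and sheaves of finite length are IT$_0$. The following facts are in [Mk2, Theorem 2.2, (3.1), (3.4), Proposition 3.11].

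* **(F1)** On IT$_0$ sheaves, $F\mapsto\widehat F$ is exact and fully faithful, and $\widehat F$ is a vector bundle with fibres $H^0(F\otimes P_\alpha)$. We have $\widehat{\mathcal O_x}=P_x$.
* **(F2)** $\widehat{F\otimes P_\alpha}\cong t_\alpha^*\widehat F$ and $\widehat{t_x^*F}\cong\widehat F\otimes P_{-x}$.
* **(F3)** If $f:A'\to A$ is an isogeny with dual $v:\hat A\to\hat A'$, then $\widehat{f^*F}\cong v_*\widehat F$, functorially in $F$.
* **(F4)** If $N$ is ample, then $\varphi_N^*\widehat N\cong (N^{-1})^{\oplus\chi(N)}$.

We also use a lemma of Mumford [Mu2].

* **(F5)** If $N,M$ are ample and $O\subset\hat A$ is a nonempty open set, then the products $H^0(N\otimes P_\alpha)\cdot H^0(M\otimes P_{-\alpha})$ with $\alpha\in O$ span $H^0(N\otimes M)$.

Indeed, by Serre duality a functional on $H^0(N\otimes M)$ is a morphism $N\to M^{-1}[g]$. Its derived Fourier–Mukai transform is a map of vector bundles with fibres $H^0(N\otimes P_\alpha)\to H^0(M\otimes P_{-\alpha})^\vee$. If these vanish on $O$, the transform is zero, and so is the functional.

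For $N$ ample and $Z$ finite, define
$$W_Z(N)=\operatorname{im}\bigl(\widehat N\to\widehat{N|_Z}\bigr).$$
By (F1), its rank is $h_Z(N)$.

### Degrees

Let $\operatorname{Tr}$ be the trace on the Tate module. For $N$ ample and any divisor class $N'$, we have the standard formulas [Mu1, §§16, 21]
$$\tfrac12\operatorname{Tr}(\varphi_N^{-1}\varphi_{N'})=g\,\frac{N'\cdot N^{g-1}}{N^g},\qquad \varphi_{f^*N'}=\hat f\,\varphi_{N'}f .$$
They give $\langle M,D\rangle=\frac12\operatorname{Tr}(\varphi_D\varphi_M)$. Hence, for $f$ and $v$ as in (F3) and a class $D$ on $\hat A'$,
$$\langle M,v^*D\rangle=\langle f^*M,D\rangle. \tag{2.1}$$

For $M$ ample on $A$ and a sheaf $G$ on $\hat A$, put
$$\deg_MG=\langle M,c_1(G)\rangle,\qquad \mu_M(G)=\deg_MG/\operatorname{rk}G .$$
Let $H_M$ be the ample $\mathbb Q$-class on $\hat A$ with $\varphi_M^*H_M\equiv M$. Then
$$\deg_MG=g\,\frac{c_1(G)\cdot H_M^{g-1}}{H_M^g},\qquad \frac{H_M^g}{g!}=\frac1{\chi(M)} .$$

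"Semistable" means torsion-free and slope-semistable. Pullback by an étale isogeny preserves semistability, by Galois descent of the Harder–Narasimhan filtration. Conversely, a sheaf is semistable if its pullback by some isogeny is. By (F4), $\widehat N$ is therefore semistable for every polarization, and $c_1(\widehat N)\equiv-\chi(N)H_N$. Since $\varphi_{H_N}=\varphi_N^{-1}$, we get
$$\mu_M(\widehat N)=-g\,\frac{M\cdot N^{g-1}}{N^g}. \tag{2.2}$$

We need Langer's form of the Le Potier–Simpson estimate, which holds in every characteristic. The following is an immediate consequence of [La, Theorem 3.3].

**Langer's bound.** *Let $Y$ be a smooth projective variety of dimension $g$, let $H$ be an ample $\mathbb Q$-class, and let $\rho\geq1$. There is a constant $\gamma$ such that every $H$-semistable sheaf $G$ of rank $\rho$ with $\tau:=c_1(G)\cdot H^{g-1}/(\rho H^g)\ge0$ satisfies*
$$h^0(G)\le\rho\,\frac{H^g}{g!}\,(\tau+\gamma)^g .$$

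## 3. Three lemmas

**Lemma 3.1.** *Let $N$ be ample, let $Z\subset A$ be finite, and let $U\subset\widehat{N|_Z}$ be a subsheaf. Then $-c_1(U)$ is numerically equivalent to an effective divisor, possibly zero. This divisor is nonzero if $U\supset W_Z(N)$ and $\operatorname{rk}U<|Z|$.*

*Proof.* Let $T$ be any sheaf of finite length on $A$. A composition series of $T$ gives a filtration of $\widehat T$ with quotients of the form $P_x$. On a subsheaf of $\widehat T$, the induced quotients have the form $I\otimes P_x$, with $I$ an ideal sheaf, possibly zero. So $-c_1$ of any subsheaf of $\widehat T$ is numerically equivalent to an effective divisor. This proves the first claim.

Now suppose that $U\supset W_Z(N)$, $\operatorname{rk}U<|Z|$ and $c_1(U)\equiv0$. Choose a quotient $T$ of $N|_Z$ of least length such that the image $U'$ of $U$ in $\widehat T$ does not have full rank. By minimality, $\widehat T/U'$ has rank one.

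The first claim, applied to $U'$ and to $\ker(U\to U')$, gives $c_1(U')\equiv0$. Let $U''$ be the saturation of $U'$ in $\widehat T$. Both $c_1(U'')-c_1(U')$ and $-c_1(U'')$ are effective classes, so $c_1(U'')\equiv0$. Hence $(\widehat T/U'')^{\vee\vee}\cong P_x$ for some $x\in A$.

By (F1), the resulting nonzero map $\widehat T\to P_x$ is the transform of a surjection $T\to\mathcal O_x$. The composite $N\to T\to\mathcal O_x$ is nonzero. But its transform vanishes, because $U\supset W_Z(N)$. This contradicts (F1). ∎

**Lemma 3.2.** *Let $M$ be ample with $\chi(M)$ invertible in $\mathbb K$. Let $W$ be a torsion-free sheaf on $\hat A$ whose Harder–Narasimhan factors for $\mu_M$ have ranks $r_i$ and slopes $\mu_i\ge-g$. Then for general $\alpha\in\hat A$,*
$$\dim\operatorname{Hom}(\widehat{M\otimes P_\alpha},W)\le\sum_i r_i\,(1+\mu_i/g)^g .$$

*Proof.* By left exactness we may assume that $W$ is semistable, of rank $r$ and slope $\mu$. Put $G=\widehat M^\vee\otimes W$. Every $M\otimes P_\alpha$ is a translate of $M$. So by (F2) and semicontinuity, it suffices to bound $e=\min_{x\in A} h^0(G\otimes P_x)$.

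The isogeny $\varphi_M$ is étale, and $\varphi_M^*G\cong(M\otimes\varphi_M^*W)^{\oplus\chi(M)}$. Hence $G$ is semistable. It has rank $r\chi(M)$, and its invariant $\tau$ for $H=H_M$ is $1+\mu/g$.

Let $\ell$ be a prime invertible in $\mathbb K$. The sheaf $[\ell]^*G$ is semistable of the same rank, with invariant $\ell^2\tau$. Langer's bound gives
$$\ell^{2g}e\le\sum_{x\in A[\ell]}h^0(G\otimes P_x)=h^0([\ell]^*G)\le r\,(\ell^2\tau+\gamma)^g ,$$
with $\gamma$ independent of $\ell$. Divide by $\ell^{2g}$ and let $\ell\to\infty$. ∎

**Lemma 3.3.** *Let $v:B\to B'$ be an isogeny and $G$ a sheaf on $B$. Then $v^*v_*G$ has a filtration with $\deg v$ quotients, each a translate of $G$.*

*Proof.* Let $K$ be the group scheme $\ker v$, and let $m:B\times K\to B$ be addition. Flat base change gives $v^*v_*G\cong p_{1*}m^*G$. The sheaf $m^*G$ is flat over $K$, since it is the pullback of $p_1^*G$ by an automorphism of $B\times K$ over $K$. A composition series of $\mathcal O_K$ now gives the filtration. ∎

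## 4. The growth estimate

Fix ample line bundles $L,M$ and a finite subscheme $Z\subset A$. Fix also a section $s\in H^0(M)$ whose zero divisor $\Delta$ misses $Z$. Multiplication by $s$ identifies $L|_Z$ with $(L\otimes M)|_Z$. Under this identification,
$$W:=W_Z(L)\ \subset\ W^+:=W_Z(L\otimes M)\ \subset\ E:=\widehat{L|_Z}.$$

**Proposition 4.1.** *Assume that $\mathbb K=\mathbb C$, or that $\mathbb K$ has characteristic $p>0$ with $p\nmid\chi(M)$. Let $b>0$, and suppose that*
$$\deg_MU\le-b\quad\text{for every sheaf $U$ with }W\subset U\subset W^+. \tag{H}$$
*Then:*

**(a)** $\operatorname{rk}W^+-\operatorname{rk}W\ge b$.

*If equality holds in (a), then also:*

**(b)** *There is a point $y\in\Delta$ with $\operatorname{Hom}(W^+,P_y)\ne0$.*

**(c)** *Let $C\not\subset\Delta$ be an integral curve such that $\widehat{L\otimes M}\to\widehat{(L\otimes M)|_C}$ factors through $W^+$. Then $M\cdot C\le b$.*

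*Proof.* Steps 1–6 treat characteristic $p$, and Step 7 deduces the complex case.

**Step 1. Subdividing by Frobenius.** Let $q$ be a power of $p$. Let $(A',L',M',s')$ be the base change of $(A,L,M,s)$ by the automorphism $a\mapsto a^{1/q}$ of $\mathbb K$. This does not change intersection numbers. The relative Frobenius $f:A'\to A$ is an isogeny of degree $q^g$, and
$$f^*L=L'^{\,q},\qquad f^*M=M'^{\,q},\qquad f^*s=s'^{\,q}.$$
Let $v:\hat A\to\hat A'$ be its dual, and let $Z'=f^{-1}(Z)$ be the scheme-theoretic preimage. For $0\le j\le q$, put
$$N_j=L'^{\,q}\otimes M'^{\,j},\qquad W_j=W_{q,j}=W_{Z'}(N_j).$$
Since $s'$ is invertible on $Z'$, multiplication by $s'$ gives inclusions $W_{j-1}\subset W_j$. By (F3) and the exactness of $v_*$, we obtain a chain
$$v_*W=W_0\subset W_1\subset\dots\subset W_q=v_*W^+ .$$
In particular,
$$\operatorname{rk}W_q-\operatorname{rk}W_0=q^g(\operatorname{rk}W^+-\operatorname{rk}W). \tag{4.1}$$

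**Step 2. The degree bound persists.** By (2.1), every sheaf $U$ on $\hat A'$ satisfies $\deg_{M'}U=q^{-1}\deg_Mv^*U$. With Lemma 3.3, this gives
$$\deg_{M'}v_*G=q^{g-1}\deg_MG \tag{4.2}$$
for every sheaf $G$ on $\hat A$.

Put $a=-b-\deg_MW$. Hypothesis (H) says that every subsheaf of $W^+/W$, including zero, has degree at most $a$. The same holds for translates of $W^+/W$. By Lemma 3.3, every subsheaf of $v^*v_*(W^+/W)$ has degree at most $q^ga$. Hence every subsheaf of $W_q/W_0=v_*(W^+/W)$ has $M'$-degree at most $q^{g-1}a$. Adding $\deg_{M'}W_0=q^{g-1}\deg_MW$, we get
$$\deg_{M'}U\le-q^{g-1}b\quad\text{whenever }W_0\subset U\subset W_q. \tag{4.3}$$

**Step 3. Proof of (a).** Put
$$c=g\max_{0\le t\le1}\frac{M\cdot(L+tM)^{g-1}}{(L+tM)^g},$$
which does not depend on $q$. Let $q>c$ and $1\le j\le q$.

The sheaf $W_j$ is a quotient of the semistable bundle $\widehat{N_j}$, whose slope is at least $-c/q$ by (2.2). Its subsheaves have degree at most $0$ by Lemma 3.1. So its Harder–Narasimhan slopes lie in $[-c/q,0]$. For $\mu$ in this interval,
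$$(1+\mu/g)^g\le e^{\mu}\le1+\mu+\mu^2/2\le1+(1-c/q)\mu .$$

For general $\alpha\in\hat A'$, the restriction map
$$H^0(N_{j-1}\otimes P_{-\alpha})=\operatorname{Hom}(M'\otimes P_\alpha,N_j)\longrightarrow\operatorname{Hom}(M'\otimes P_\alpha,N_j|_{Z'})$$
has rank $\operatorname{rk}W_{j-1}$. By (F1), its image embeds in $\operatorname{Hom}(\widehat{M'\otimes P_\alpha},W_j)$. Lemma 3.2 and the preceding inequality therefore give
$$\operatorname{rk}W_j-\operatorname{rk}W_{j-1}\ \ge\ (1-c/q)\,(-\deg_{M'}W_j). \tag{4.4}$$
Sum over $j$ and use (4.1) and (4.3). This yields $\operatorname{rk}W^+-\operatorname{rk}W\ge(1-c/q)\,b$. Letting $q\to\infty$ proves (a).

**Step 4. Consequences of equality.** In Steps 4–6, assume that equality holds in (a).

Let $q$ be any power of $p$. By (4.3), part (a) applies to $(A',N_{j-1},M',Z',s')$ with the constant $q^{g-1}b$. So each rank increment in the chain is at least $q^{g-1}b$. The $q$ increments sum to $q^gb$, so
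$$\operatorname{rk}W_{q,j}-\operatorname{rk}W_{q,j-1}=q^{g-1}b\qquad(1\le j\le q). \tag{4.5}$$

Let $r$ be another, large, power of $p$. By (F3), $W_{qr,jr}$ is the direct image of $W_{q,j}$ under the dual of the $r$-th power Frobenius. By (4.2), its degree is $r^{g-1}\deg_{M'}W_{q,j}$. Applying (4.4) and (4.5) at level $qr$ gives
$$(qr)^{g-1}b\ \ge\ \Bigl(1-\frac c{qr}\Bigr)\,r^{g-1}\,(-\deg_{M'}W_{q,j}).$$
Let $r\to\infty$ and compare with (4.3). We obtain
$$\deg_{M'}W_{q,j}=-q^{g-1}b\qquad(1\le j\le q).$$

Now fix $q\ge3$, and put
$$G=W_{q-1}/W_{q-2},\qquad G^+=W_q/W_{q-1}.$$
Both sheaves have rank $q^{g-1}b>0$ and degree $0$. By (4.3), all their subsheaves have degree at most $0$. So their torsion is supported in codimension at least two, and modulo torsion they are semistable of degree $0$.

**Step 5. Proof of (b).** Let $S$ be the reflexive hull of the last Jordan–Hölder quotient of $G^+/\text{torsion}$. It is stable of degree $0$, and the composite
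$$\psi:\widehat{N_q}\to G^+\to S$$
is nonzero.

A section $u\in H^0(M'\otimes P_{-\alpha})$ gives a map $t_\alpha^*\widehat{N_{q-1}}\to\widehat{N_q}$. Multiplication by $u$ commutes with restriction to $Z'$ and with multiplication by $s'$. So this map descends to a map $t_\alpha^*G\to G^+$.

The set $O$ of all $\alpha$ with $\operatorname{Hom}(t_\alpha^*G,S)=0$ is open. If it were nonempty, then by (F5) the images of the maps $t_\alpha^*\widehat{N_{q-1}}\to\widehat{N_q}$ with $\alpha\in O$ would generate $\widehat{N_q}$. This would force $\psi=0$. Hence there is a nonzero map $t_\alpha^*G\to S$ for every $\alpha$.

The image of such a map has degree at least $0$. By stability, it agrees with $S$ outside codimension two. So every translate of $S$ is the reflexive hull of a Jordan–Hölder factor of $G/\text{torsion}$. There are only finitely many such hulls up to isomorphism [HL, §1.6]. The stabilizer of the isomorphism class of $S$ thus has finite index in the divisible group $\hat A'(\mathbb K)$, so it is the whole group.

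Therefore $S$ is translation invariant, and in particular locally free. A translation invariant vector bundle is an iterated extension of line bundles in $\operatorname{Pic}^0$ [Mk1, Theorem 4.17]. Since $S$ is stable, $S\cong P_x$ for some $x\in A'$.

By (F1), $\psi$ is the transform of a surjection $N_q\to\mathcal O_x$ that kills $s'N_{q-1}$. Hence $s'(x)=0$, and $y=f(x)$ lies on $\Delta$. Pulling back the nonzero map $v_*W^+=W_q\to P_x$ gives a nonzero map $v^*v_*W^+\to v^*P_x=P_y$. By Lemma 3.3, some translate of $W^+$ maps nontrivially to $P_y$. Since $P_y$ is translation invariant, (b) follows.

**Step 6. Proof of (c).** Let $\Gamma$ be the zero scheme of $s'$ on the scheme $f^{-1}(C)$. It is finite, and
$$|\Gamma|\ \ge\ M'\cdot f^*[C]=q^{g-1}\,M\cdot C .$$
By the hypothesis on $C$ and (F3), the map $\widehat{N_q}\to\widehat{N_q|_{f^{-1}(C)}}$ factors through $W_q$. Hence so does $\widehat{N_q}\to\widehat{N_q|_\Gamma}$. The latter map also kills the image of $\widehat{N_{q-1}}$, so it factors through $G^+$.

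Thus $W_\Gamma(N_q)$ is a quotient of $G^+$, and has degree at least $0$. By Lemma 3.1, its rank is $|\Gamma|$. So $|\Gamma|\le\operatorname{rk}G^+=q^{g-1}b$, which proves (c).

**Step 7. The case $\mathbb K=\mathbb C$.** Filter $W^+/W$ by its torsion subsheaf, followed by the Harder–Narasimhan filtration of the quotient. The largest degree of a subsheaf of $W^+/W$ is the sum of the positive degrees of the graded pieces. So (H) says that this sum is at most $-b-\deg_MW$.

Spread out all the data, including this filtration, over a finitely generated subring $R\subset\mathbb C$. After localizing $R$, we may assume the following.

* The integer $\chi(M)$ is invertible, $L$ and $M$ are relatively ample, $Z$ is finite and flat, and $s$ is invertible on $Z$.
* The sheaves $E/W$, $E/W^+$ and the graded pieces are flat over $R$. Then $W$, $W^+$ and $K^+:=\ker(\widehat{L\otimes M}\to W^+)$ commute with base change, and all ranks and degrees are constant.
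* The semistable graded pieces are semistable on every geometric fibre. This uses the openness of slope-semistability [Ma].

Then (H) holds on the geometric fibre over any closed point of $\operatorname{Spec}R$. Such a fibre has positive characteristic, so (a) follows.

Suppose equality holds in (a). The condition $\operatorname{Hom}(W^+,P_y)\neq0$ defines a closed subset of the model of $\Delta$, which is proper over $R$. By Step 5, this subset meets every closed fibre. Closed points are dense in $\operatorname{Spec}R$, so it meets the generic fibre. This proves (b).

For (c), spread out $C$ as a flat family of geometrically integral curves not contained in $\Delta$. By adjunction, the hypothesis on $C$ says that the evaluation map $p_2^*K^+\to p_1^*(L\otimes M)\otimes\mathcal P$ vanishes on $C\times\hat A$. After localizing $R$, this holds on all fibres. Step 6 then gives $M\cdot C\le b$. ∎

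## 5. Proofs of the theorems

We now work over $\mathbb C$.

### Proof of Theorem 4

(1) Suppose $h_Z(L)<|Z|$. Lemma 3.1 gives $\deg_LW_Z(L)\le-\delta(L)$. On the other hand, $W_Z(L)$ is a quotient of the semistable bundle $\widehat L$, and $\mu_L(\widehat L)=-g$. So $\deg_LW_Z(L)\ge-g\,h_Z(L)$, and (1) follows.

(2) Suppose $h_Z(L\otimes M)<|Z|$. Replacing $M$ by a translate changes neither $h_Z(L\otimes M)$ nor $\delta(M)$. So we may assume that $M$ has a section $s$ whose divisor $\Delta$ misses $Z$. Every sheaf $U$ between $W$ and $W^+$ contains $W_Z(L)$ and has rank less than $|Z|$. By Lemma 3.1, hypothesis (H) holds with $b=\delta(M)$. Now apply Proposition 4.1(a).

(3) Here equality holds in Proposition 4.1(a). Consider the closed set
$$X=\{y\in A:\operatorname{Hom}(W^+,P_y)\ne0\}.$$
By (F2), translating $M$ replaces $W^+$ by a translate, so it does not change $X$. If $X$ were finite, we could translate $(M,s)$ so that $\Delta$ misses $X\cup Z$. This would contradict Proposition 4.1(b). So $X$ contains an integral curve $C$. Translate $(M,s)$ so that $\Delta$ misses $Z$ and does not contain $C$.

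For $y\in C$, compose a nonzero map $W^+\to P_y$ with the surjection $\widehat{L\otimes M}\to W^+$. By (F1), the result is a nonzero multiple of evaluation at $y$. So evaluation at $y$ kills $K^+$.

Thus $p_2^*K^+\to p_1^*(L\otimes M)\otimes\mathcal P$ vanishes at every point of the reduced scheme $C\times\hat A$, and so it vanishes on $C\times\hat A$. This is the hypothesis of Proposition 4.1(c), which gives $M\cdot C\le\delta(M)$. ∎

### Proof of Theorem 3

Put $N=L_1\otimes M\otimes L_2$. Choose $Z$ of length $\phi(N)+2$ that fails to impose independent conditions on $N$, and trivialize $N$ on $Z$. There is a nonzero functional $\xi$ on $H^0(\mathcal O_Z)$ that kills the image of $H^0(N)$.

The bilinear form $(u,w)\mapsto\xi(uw)$ on $H^0(\mathcal O_Z)$ is nondegenerate. Indeed, its kernel is an ideal on which $\xi$ vanishes. If this ideal were nonzero, a proper subscheme of $Z$ would fail to impose independent conditions, contrary to minimality.

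For every $\alpha$, the images of $H^0(L_1\otimes M\otimes P_\alpha)$ and $H^0(L_2\otimes P_{-\alpha})$ are orthogonal for this form, in compatible trivializations. Therefore
$$h_Z(L_1\otimes M)+h_Z(L_2)\le|Z| .$$
A general translate of a divisor misses $Z$. So both terms are positive, and $h_Z(L_1)\le h_Z(L_1\otimes M)$. All three numbers are thus less than $|Z|$, and Theorem 4 gives
$$\begin{aligned}|Z|&\ge h_Z(L_1\otimes M)+h_Z(L_2)\\ &\ge\delta(M)+h_Z(L_1)+h_Z(L_2)\\&\ge\delta(M)+\lceil\delta(L_1)/g\rceil+\lceil\delta(L_2)/g\rceil .\end{aligned}$$
This proves the inequality. In particular,
$$\phi(L^n)\ \ge\ (n-2)\,\delta(L)+2\lceil\delta(L)/g\rceil-2\qquad(n\ge2). \tag{5.1}$$

For an integral curve $C$ we have $h^0(C,L^n)\le nL\cdot C+1$, and hence
$$\phi(L^n)\le n\,L\cdot C. \tag{5.2}$$
Comparing (5.1) and (5.2) as $n\to\infty$ shows that $\delta(L)\le L\cdot C$ for every ample $L$ and every curve $C$.

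Finally, suppose that $M$ is ample and equality holds in the theorem. Then $h_Z(L_1\otimes M)=h_Z(L_1)+\delta(M)<|Z|$. Theorem 4(3) gives a curve with $M\cdot C\le\delta(M)$, and therefore $M\cdot C=\delta(M)$. ∎

### Upper bounds

**Lemma 5.1.**

1. *If $\pi:A\to B$ is an isogeny and $N$ is ample on $B$, then $\phi(\pi^*N)+2\le\deg\pi\cdot(\phi(N)+2)$.*
2. *If $\Theta$ is a principal polarization, then $\phi(\Theta^2)\le0$.*
3. *If $(J,\Theta)$ is the Jacobian of a smooth curve $C$ of genus $g$, then $\phi(\Theta^n)\le g(n-2)$ for $n\ge2$.*

*Proof.* (1) Since $H^1(N)=0$, a finite scheme $Z$ fails to impose independent conditions on $N$ exactly when $H^1(I_Z\otimes N)\ne0$. This group is a direct summand of $H^1(I_{\pi^{-1}Z}\otimes\pi^*N)$.

(2) After a translation, $\Theta$ is symmetric. Then the map defined by $\Theta^2$ identifies $x$ and $-x$.

(3) Embed $C$ in $J$ by an Abel–Jacobi map, so that $\Theta\cdot C=g$. Let $Z\subset C$ be an effective divisor of degree $g(n-2)+2$. Restriction $\operatorname{Pic}^0(J)\to\operatorname{Pic}^0(C)$ is an isomorphism, so some translate $N$ of $\Theta^n$ satisfies $N|_C\cong\omega_C(Z)$. We have $H^1(\omega_C)\ne0$ and $H^1(\omega_C(Z))=0$. So $H^0(C,N|_C)\to H^0(N|_Z)$ is not surjective, and $Z$ fails to impose independent conditions on $N$. ∎

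### Proof of Theorem 1

Let $D$ be a nonzero effective divisor on $\hat A$. Since $A$ has Picard rank one, $\varphi_L^*D\equiv aL$ for some rational $a>0$, and $\langle L,D\rangle=ga$.

From $\varphi_L\varphi_D\varphi_L=a\varphi_L$ we get $\varphi_D\varphi_L=a\cdot\mathrm{id}_A$. So $a$ is an integer that kills $\ker\varphi_L$. This kernel has exponent $d_g$, so $a\ge d_g$. Hence $\delta(L)\ge gd_g$, and (5.1) gives the lower bound.

Now let $L$ have type $(1,\dots,1,d)$. There is an isogeny $\pi:A\to B$ with $L\cong\pi^*\Theta$ for a principal polarization $\Theta$ [BL, Proposition 4.1.2]. Any such isogeny has degree $\chi(L)=d$.

In case 2, parts (1) and (2) of Lemma 5.1 give $\phi(L^2)+2\le2d$. In case 3, parts (1) and (3) give $\phi(L^n)+2\le d(g(n-2)+2)$. In case 1, $B$ has Picard rank one, so $(B,\Theta)$ is indecomposable of dimension at most three. It is therefore a Jacobian [BL, Corollary 11.8.2], and case 3 applies. ∎

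### Proof of Theorem 2

Since $\hat A$ is simple, every nonzero effective divisor $D$ on it is ample. So
$$(\varphi_L^*D)^g=\chi(L)^2D^g\ge\chi(L)^2\,g!=\chi(L)\,L^g .$$
The Hodge index inequality gives
$$\varphi_L^*D\cdot L^{g-1}\ \ge\ \bigl((\varphi_L^*D)^g\bigr)^{1/g}(L^g)^{(g-1)/g}\ \ge\ \chi(L)^{1/g}\,L^g .$$
Hence $\delta(L)\ge g\,\chi(L)^{1/g}\ge g$, and (5.1) gives the lower bound.

If $(A,L)$ is a Jacobian, Lemma 5.1(3) shows that $\phi(L^n)=g(n-2)$.

Conversely, suppose $\phi(L^n)=g(n-2)$ for some $n\ge3$. By (5.1), $\delta(L)=g$, and equality holds in Theorem 3 with $L_1=L_2=L$ and $M=L^{n-2}$. So there is an integral curve $C$ with $L\cdot C=g$. It generates $A$, because $A$ is simple. By the Matsusaka–Ran criterion [BL, 11.8.1], an integral curve of $L$-degree $g$ that generates $A$ is smooth, and $(A,L)$ is its polarized Jacobian. ∎

### Dimension at most three

In low dimension, the coefficient of $n$ in (5.1) is exact for every polarized abelian variety.

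**Corollary 5.2.** *If $g\le3$, then $\delta(L)=\min_C L\cdot C$, where $C$ runs over the curves in $A$. Moreover, for all $n\geq2$,*
$$(n-2)\,\delta(L)\le\phi(L^n)\le n\,\delta(L).$$

*Proof.* Let $D$ attain the minimum that defines $\delta(L)$. An effective divisor is the pullback of an ample divisor on a quotient. So $D\equiv w^*\Theta$ for a surjective homomorphism $w:\hat A\to B$ onto a principally polarized abelian variety of dimension $h\le3$.

Since $(B,\Theta)$ is a product of Jacobians, the class $\Theta^{h-1}/(h-1)!$ is represented by an effective $1$-cycle $C_0$. Put $f=\hat w\,\varphi_\Theta:B\to A$. The trace formulas of Section 2 give
$$\delta(L)=\langle L,w^*\Theta\rangle=\tfrac12\operatorname{Tr}(\varphi_\Theta^{-1}\varphi_{f^*L})=L\cdot f_*C_0 .$$
So some curve has degree at most $\delta(L)$. We proved the reverse inequality above. The bounds on $\phi(L^n)$ now follow from (5.1) and (5.2). ∎
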